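# Cyclic algebras over curves over complete fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saltman showed that division algebras of prime degree $q\ne p$ over function fields of $p$-adic curves are cyclic. We replace $\mathbb Z_p$ by any complete discrete valuation ring in which $q$ is invertible, and determine exactly for which residue fields cyclicity can be tested at the completions. The answer consists of two connectedness conditions on algebras that are already cyclic. A failure of either one produces a noncyclic division algebra of degree $q$. We also show that, in characteristic 0, cyclicity of the generic algebra forces the variety of Kummer elements of every division algebra of degree $q$ to be retract rational. For $q=5$ all the conclusions hold unconditionally.

## Introduction

Albert asked whether every division algebra of prime degree $q$ is cyclic ([ABGV], Problem 1.1). The answer is yes for $q=2,3$, and Belmans and Van den Bergh [BV] have just proved it for $q=5$. For arbitrary $q$, Saltman [S] proved it over function fields of $p$-adic curves with $p\neq q$. His proof splits the ramification and then uses the finiteness of the residue field. The first step works much more generally ([S1], [Br]), but over other residue fields an unramified class need not vanish.

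This paper does not settle Albert's problem. It identifies the exact obstruction to extending Saltman's theorem, in local-global form, to other residue fields. That obstruction gives new necessary conditions for a positive answer to Albert's question.

Throughout, $q$ is an odd prime, invertible in all rings considered, and Brauer classes have order dividing $q$. For $\chi\in H^1(F,\mathbb Z/q)$ and $a\in F^*$, let $(\chi,a)$ be the class of the cyclic algebra. If $\alpha=(\chi,a)$, we say that $\alpha$ is **cyclic** and that $a$ is a **slot** of $\alpha$. Slots are taken modulo $q$th powers.

Two slots of $\alpha$ are **joined** if they are the values at $0$ and $\infty$ of a slot of $\alpha$ over $F(t)$. They are **connected** if they are the ends of a chain of joined slots. Our first condition on $F$ is:

**(R)** Any two slots of a class in $\operatorname{Br}(F)$ are connected.

Suppose next that $\mu_q\not\subset F$ and $\chi\ne0$. A slot of $(\chi,u)$ over $F(u)$ has an order $i$ at $u=0$ and a degree $j$, both prime to $q$ by 0.2 below. Let $\Gamma(\chi)\subset(\mathbb Z/q)^*$ be generated by all the ratios $j/i$. Concretely, if $\chi$ corresponds to $L/F,\sigma$, then $i$ and $j$ are the lowest and highest exponents of a noncentral skew polynomial in $L[z;\sigma]$ whose $q$th power is central. The second condition is:

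**(J)** Either $\mu_q\subset F$, or $\Gamma(\chi)=(\mathbb Z/q)^*$ for every $\chi\ne0$.

**Theorem A.** *Let $T$ be a complete discrete valuation ring with residue field $k$. The following are equivalent.*

i) *For every function field $K$ of a curve over the fraction field of $T$, a class in $\operatorname{Br}(K)$ which is cyclic over the completion at every discrete valuation is cyclic.*

ii) *Every finite extension of $k$ satisfies* (R) *and* (J).

*Under* ii), *only valuations lying over the maximal ideal of $T$ need be tested. If* ii) *fails, some such $K$ is the center of a noncyclic division algebra of degree $q$.*

A finite field satisfies (R) trivially. It satisfies (J) by class field theory, because any function whose order and degree are prime to $q$ is a slot of $(\chi,u)$. For finite $k$, an algebra of degree $q$ is cyclic at each valuation to be tested, by [S], 0.5 and cyclicity over global fields. Thus Theorem A contains [S], 5.1.

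Condition ii) also holds when $\mu_q\subset k$ and $k$ is a field of cohomological dimension one, a local field, or a global field. In the last two cases use 0.1 and Tate's chain lemma ([T], §§4–5). By [BV] and the last sentence of the theorem, both i) and ii) hold for every $k$ when $q=5$.

For a division algebra $D/F$ of degree $q$, let $V(D)\subset\mathbb P(D)$ be the variety of lines spanned by invertible elements $x$ with reduced characteristic polynomial $X^q-\operatorname{Nrd}(x)$.

**Theorem B.** *Suppose $F$ has characteristic $0$ and the generic division algebra $UD(F,q)$ is cyclic. Then $V(D)$ is retract rational for every division algebra $D/F$ of degree $q$. In particular this holds for $q=5$.*

Condition (R) is a weak form of the chain lemma, which Rost [Ro] proved in degree 3. That $R$-equivalence governs local-global principles over our fields $K$ is familiar for tori [CT]. The local-global principle for the index is due to Harbater, Hartmann and Krashen [HHK1] and to Reddy and Suresh [RS].

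In characteristic 0 with $\mu_q\subset F$, the preprint [S2] asserts that the variety of presentations of a cyclic algebra is rational. We do not use this. Granting it, condition ii) holds for all such fields, and the new content of Theorem B concerns fields without $\mu_q$.

Section One patches local slots. Section Two treats the nodes of the closed fiber and proves that ii) implies i). Section Three proves the converse, and Section Four proves Theorem B. We first collect some standard facts.

**Lemma 0.1.** a) *An element $a$ is a slot of $\alpha$ if and only if $F[X]/(X^q-a)$ splits $\alpha$. If $a,b$ are joined and $q\nmid i$, then $a^i,b^i$ are joined.*

b) *If $(\chi,a)=(\chi,b)$ is a nonzero multiple of $\alpha$, then $a,b$ are joined slots of $\alpha$.*

c) *The same holds if $\mu_q\subset F$ and the symbol $(a,b)$ is a nonzero multiple of $\alpha$, or if $\alpha=0$.*

*Proof.* The first claim is standard over $F(\mu_q)$ and descends by corestriction. The second follows from it. In b), write $b/a=N(h)$ and use $aN(1+th)/(1+t)^q$. In c), the Steinberg relation shows that $(a+bt^q)/(1+t)^q$ is a slot. ∎

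Let $v$ be a discrete valuation on $F$, with prime element $\pi$ and residue field $\bar F$. Over the completion, a cohomology class with coefficients in a twist of $\mathbb Z/q$ is uniquely $x_0+x_1\cup(\pi)$ with $x_0,x_1$ unramified. The specialization $\operatorname{sp}(x)=\bar x_0$ respects products, so it takes slots to slots.

**Lemma 0.2.** *Suppose $\alpha=(\xi,f)$ and $f=w\pi^i$ with $w$ a unit.*

a) *If $\alpha$ is unramified and $\operatorname{sp}(\alpha)\ne0$, then $q\mid i$.*

b) *Suppose $\alpha=(\chi,b\pi)$, where $b$ is a unit, $\chi$ is unramified and $\bar\chi\ne0$. Then $(\bar\chi,\bar w)=(\bar\chi,\bar b^{\,i})$. If $\xi$ is unramified, then $i\bar\xi=\bar\chi$, and so $q\nmid i$. If $\mu_q\not\subset\bar F$, then $\xi$ is unramified.*

*Proof.* Write $\xi=\xi_0+\xi_1\cup(\pi)$. Here $\xi_1\in H^0(\bar F,\mu_q^{\otimes-1})$ vanishes unless $\mu_q\subset\bar F$. Then $\alpha$ has specialization $(\bar\xi_0,\bar w)$ and ramification $i\bar\xi_0-\xi_1\cup(\bar w)$. The cup product of the ramification with $\bar w$ is $i\operatorname{sp}(\alpha)$. All the assertions follow. ∎

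By a), a slot over $F(t)$ of a nonzero $\alpha\in\operatorname{Br}(F)$ has a well defined value at every rational point. Any two of these values are joined.

Now let $S$ be a regular projective model of $K$ over $T$, whose closed fiber has regular components with normal crossings. A **node** is a point on two components. Let $K_C$ be the completion of $K$ along a component $C$.

Choose a finite set of closed points which contains the nodes and meets every component. The **patches** are the following fields.

- For each chosen point $P$, the fraction field $F_P$ of the complete local ring at $P$.
- For each component $U$ of the rest of the closed fiber, the fraction field $F_U$ of the completion along $U$.

A **branch field** is the completion of some $F_P$ along a component through $P$.

**Theorem 0.3** (Harbater–Hartmann–Krashen).

a) *Classes in $H^n(-,\mu_q)$ over the patches which agree over the branch fields come from $K$.*

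b) *The index of a class in $\operatorname{Br}(K)$ is the least common multiple of its indices over the patches.*

c) *An element of $K^*$ which is a slot of $\alpha$ over every patch is a slot over $K$.*

d) *An element of $K^*$ which is a slot over $K_C$ is a slot over $F_U$ for all small enough $U\subset C$.*

e) *The completion of $K$ at any discrete valuation contains a patch.*

Parts a), b) and e) are [HHK2], 3.1.3, [HHK1], 5.1 and [HHK3], 7.4. For c) and d), apply [HHK1], 3.7 and [HHK3], 5.8 to the Weil restriction, from $K[X]/(X^q-f)$, of the Severi–Brauer variety of $\alpha$.

## Section One: Patching slots

Let $R$ be a complete regular local ring of dimension two, with parameters $\pi,\delta$, residue field $\kappa$ and fraction field $F_P$. Write $F_\pi$ and $F_\delta$ for the two completions of $F_P$.

A **monomial** is an element $f=w\pi^i\delta^j$ with $w\in R^*$. We put $\nu(f)=(i,j)\in(\mathbb Z/q)^2$. Every element of $F_\pi^*$ is a monomial times a $q$th power.

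If $\mu_q\subset\kappa$, every class in $H^1(F_\pi,\mathbb Z/q)$ is therefore defined by a monomial. Otherwise every such class comes from $H^1(R,\mathbb Z/q)$. Call a presentation $(\xi,f)$ **monomial** if $\xi$ is one of these characters and $f$ is a monomial.

**Lemma 1.1.** *Suppose $\alpha\in\operatorname{Br}(F_P)$ is unramified away from $\pi\delta$. Every presentation of $\alpha$ over $F_\pi$ comes from a monomial presentation over $F_P$.*

*Proof.* It suffices to show that restriction to $F_\pi$ is injective on classes unramified away from $\pi\delta$. For this we may adjoin $\mu_q$. By [S], 2.1 and purity, such a class has the form
$$\beta+(d_1,\pi)+(d_2,\delta)+e(\pi,\delta),\qquad \beta\in\operatorname{Br}(R),\quad d_1,d_2\in R^*.\tag{1}$$
Over $F_\pi$, two successive residues and specializations recover $\beta$, $e$, and the $d_i$ modulo $q$th powers. ∎

Return to $\alpha\in\operatorname{Br}(K)$. By [L], choose $S$ so that the closed fiber together with the ramification locus has regular components and normal crossings.

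Suppose that for each component $C$ of the closed fiber we are given $f_C\in K^*$ which is a slot over $K_C$. Call a node $P\in C\cap C'$ **good** if some slot over $F_P$ agrees with $f_C$ and $f_{C'}$ over the respective branch fields.

**Proposition 1.2.** *If every node is good, then $\alpha$ has a slot $f\in K^*$ agreeing with $f_C$ over each $K_C$. At finitely many prescribed closed points other than nodes, we can require $f$ to be a monomial times a $q$th power.*

*Proof.* Choose the finite set of points so that it contains the prescribed ones, and so large that $f_C$ is a slot over the patch $F_U$ with $U\subset C$. This is possible by 0.3 d).

At a node, take the slot given by hypothesis. At any other chosen point there is one branch field, and 1.1 gives a monomial slot agreeing with $f_C$ there. These classes come from some $f\in K^*$ by 0.3 a), and $f$ is a slot by 0.3 c). ∎

**Corollary 1.3.** *Let $W$ be a complete discrete valuation ring with fraction field $E$ and residue field $\kappa$. Let $\beta\in\operatorname{Br}(W[t,t^{-1}])$, and let $c\in\kappa(t)^*$ be a slot of its reduction. Then $\beta$ has a slot over $E(t)$ whose leading terms at $0$ and $\infty$ lift those of $c$, up to $q$th powers.*

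*Proof.* Take $S=\mathbb P^1_W$, which has no nodes. By Hensel's lemma, a lift of $c$ is a slot over the completion along the closed fiber. Apply 1.2 with the points $0$ and $\infty$ prescribed. The monomials at these points are lifts of the leading terms of $c$. The two patches embed in $E((t))$ and $E((t^{-1}))$, which gives the claim. ∎

## Section Two: Nodes

Keep the notation of 1.1.

**Proposition 2.1.** *Suppose $\kappa$ satisfies* (R) *and* (J). *If $(\xi,f)$ and $(\xi',f')$ are monomial presentations of $\alpha$, then $f$ and $f'$ are connected over $F_P$.*

*Proof.* We may assume $\alpha\neq0$. The ring $R$ contains either a coefficient field or a Cohen ring for $\kappa$. Using 1.3 in the second case, we can transport the slots over $\kappa(t)$ that occur in (R) and (J) to $F_P(t)$, keeping their leading terms at $0$ and $\infty$.

In particular, (R) proves the proposition whenever $\alpha$ is unramified and $f,f'$ are units up to $q$th powers.

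*Case 1: $\mu_q\not\subset\kappa$.* The characters $\xi,\xi'$ are unramified and nonzero. Comparing ramification gives
$$\xi\otimes\nu(f)=\xi'\otimes\nu(f').$$
If this is zero, we are in the situation just settled. Otherwise $\xi=r\xi'$ for some $r$ prime to $q$. Then $(\xi,f')=(\xi,f^r)$, so $f'$ is joined to $f^r$.

Let $g(u)$ be a slot of $(\xi,u)$ with leading terms $c_0u^i$ at $0$ and $c_\infty u^j$ at $\infty$. By 0.2 b), $(\xi,c_0)=(\xi,c_\infty)=0$. The function $g(ft^q)$ is a slot of $\alpha$ over $F_P(t)$ with values $c_0f^i$ and $c_\infty f^j$. So $f^i$ and $f^j$ are connected. Taking powers and using (J), we find that $f$ is connected to $f^r$.

In the remaining cases $\mu_q\subset\kappa$, and we write $\alpha=(g,f)=(g',f')$ with monomial entries. The coefficient $e$ in (1) is the determinant of $\nu(g),\nu(f)$.

*Case 2: $e\ne0$.* Write $g'=wg^af^b$ and $f'=w'g^cf^d$ with units $w,w'$. Then
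$$(g',f')=(w,w')+(w^cw'^{-a},g)+(w^dw'^{-b},f)+(ad-bc)(g,f).$$
Since $\nu(g)$ and $\nu(f)$ are independent, uniqueness in (1) shows that $ad-bc=1$, and that $w^cw'^{-a}$ and $w^dw'^{-b}$ are $q$th powers. Hence $w$ and $w'$ are $q$th powers. One of $(f',f)$ and $(f',g)$ is then a nonzero multiple of $\alpha$. Now apply 0.1 c).

*Case 3: $e=0$.* Write $f=wm^i$ and $g=w'm^j$, with units $w,w'$ and $\nu(m)\neq0$. Put $d=w'^iw^{-j}$. Then
$$\alpha=(w',w)+(d,m),\qquad(d,f)=i\alpha,\qquad(d,g)=j\alpha.$$
If $\alpha$ is unramified, then $d$ is a $q$th power, so $q\mid i$. The same applies to $f'$, and this situation was settled above.

If $\alpha$ is ramified, the nontrivial group generated by $d$ modulo $q$th powers depends only on $\alpha$. When $q\nmid i$, the slot $f$ is joined to every generator of this group. When $q\mid i$, the slot $f$ is itself a generator, and $g$ is joined to every generator. The same holds for $f'$, so $f$ and $f'$ are connected. ∎

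**Theorem 2.2.** *In Theorem A,* ii) *implies* i).

*Proof.* Choose $S$ as in Section One. Since $\alpha$ is cyclic over each $K_C$, we can choose slots $f_C\in K^*$. By 1.2 it suffices to make every node good.

At a node $P\in C\cap C'$, let $\pi$ and $\delta$ define $C$ and $C'$. By 1.1 and 2.1 there is a chain of joined slots $f_0,\dots,f_n$ over $F_P$, where $f_0$ agrees with $f_C$ over $F_\pi$ and $f_n$ agrees with $f_{C'}$ over $F_\delta$.

Suppose $n=1$, and let $c(t)$ join $f_0$ to $f_1$. For large $N$, the specialization $c(\pi^N/\delta^N)$ is a slot close to $f_0$ in $F_\pi$ and close to $f_1$ in $F_\delta$. Thus $P$ is good.

If $n>1$, blow up $P$, and let $E$ be the exceptional curve. The field $F_P$ embeds compatibly in $K_E$ and in the patches at the two new nodes. Choose $f_E\in K^*$ agreeing with $f_1$ over $K_E$. The new nodes carry chains of lengths $1$ and $n-1$, and we finish by induction. ∎

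## Section Three: Loops

A finite extension of $k$ is the residue field of a finite extension of $T$. For the converse it therefore suffices to prove (R) and (J) for $k$ itself. We identify cohomology classes over $k$ with their lifts to $T$.

Let $s$ be a prime element of $T$, and let $S$ be the plane cubic
$$Z(XY-Z^2)=s(X^3+Y^3),$$
with function field $K$. The scheme $S$ is regular. Its closed fiber consists of two copies $C,C'$ of $\mathbb P^1_k$, crossing at two rational points $P_1,P_2$. At either node, let $\pi$ define $C$ and let $\delta$ define $C'$.

**Lemma 3.1.** *For $l=1,2$, let $\beta_l=(\chi_l,m_l)\in\operatorname{Br}(F_{P_l})$ with $\chi_l\in H^1(k,\mathbb Z/q)$. Suppose that along each component, the two classes over the branch fields are either both ramified or both induced by one cyclic class over $k$. Then $\beta_1,\beta_2$ are induced by a class $\beta\in\operatorname{Br}(K)$ of index dividing $q$ which is cyclic over every completion.*

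*Proof.* Consider a component along which both classes ramify. Over its two branch fields they have the form $(\psi_l,b_ls)$, where $\psi_l$ is a multiple of $\chi_l$ and $b_l$ is a unit.

Choose $b\in K^*$ agreeing with both $b_l$ modulo $q$th powers, by weak approximation on the component. Choose $\psi\in H^1(K,\mathbb Z/q)$ agreeing with both $\psi_l$, by doing the same over $K(\mu_q)$ and corestricting. Put $(\psi,bs)$ on the patch $F_U$ of this component.

On a component of the other kind, put the constant class. We now have compatible cyclic classes on all four patches. Apply 0.3 a), b) and e). ∎

We will follow a slot $f$ of $\beta$ around the loop. At a node, give $\pi$ weight $1$ and $\delta$ weight $r>0$. This defines a valuation $v_r$ with graded ring $k[\pi,\delta]$.

For irrational $r$, the initial form of $f$ is $\lambda(r)\pi^{i(r)}\delta^{j(r)}$ with $\lambda(r)\in k^*$. By the Newton polygon, it changes only across finitely many rational values of $r$. For small $r$ it is the leading term at the node of the leading term along $C$. For large $r$ the same holds with $C'$.

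For rational $r$, normalize $v_r$ to have value group $\mathbb Z$. Its residue field is $k(u)$, where $u$ is a product of powers of $\pi$ and $\delta$. Take another such product as prime element. The leading terms of $\operatorname{sp}_r(f)$ at $u=0$ and $u=\infty$ then correspond to the initial forms on the two sides of $r$.

**Proposition 3.2.** *If all the classes $\beta$ of 3.1 are cyclic, then $k$ satisfies* (R).

*Proof.* Let $\alpha=(\chi_1,a_1)=(\chi_2,a_2)$ be a nonzero class over $k$. Put
$$\beta_l=\Bigl(\chi_l,\ \frac{a_l\delta}{\pi+\delta}\Bigr).$$
Along $C$ both classes equal $\alpha$, and along $C'$ both ramify. Let $f$ be a slot of the resulting class $\beta$.

We may assume that $i=v_{C'}(f)$ is prime to $q$. If $\mu_q\not\subset k$, this is 0.2 b). Otherwise $\beta$ is a ramified symbol, and one of its two entries will do.

Work at $P_l$. For rational $r$ we have $\operatorname{sp}_r(\beta)=\alpha+(\chi_l,h)$. Here $h$ is a power of $u$ if $r\ne1$, and $h=u/(1+u)$ with $u=\delta/\pi$ if $r=1$.

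Substitute $u=t^q$ in the first case and $u/(1+u)=t^q$ in the second. Then $\operatorname{sp}_r(f)$ becomes a slot of $\alpha$ over $k(t)$. Its values at the rational points $t=0,\infty$, respectively $t=0,1$, are the values of $\lambda$ on the two sides of $r$. Hence all the $\lambda(r)$ at this node are connected slots of $\alpha$.

For large $r$, apply 0.2 b) along $C'$ and then specialize at $\pi$. This gives
$$(\chi_l,\lambda(r))=(\chi_l,a_l^i),$$
so $\lambda(r)$ is joined to $a_l^i$.

Along $C$, part a) of 0.2 shows that $f$ is a unit times a $q$th power. The residue of this unit is a slot of $\alpha$ over $k(C)\cong k(t)$. Its value at $P_l$ is $\lambda(r)$ for small $r$, so it joins the two chains.

Thus $a_1^i$ and $a_2^i$ are connected. By 0.1 a), so are $a_1$ and $a_2$. ∎

**Proposition 3.3.** *If all the classes $\beta$ of 3.1 are cyclic, then $k$ satisfies* (J).

*Proof.* Assume $\mu_q\not\subset k$. Let $\chi\neq0$ and let $h$ be prime to $q$. Put $\beta_l=(\chi,m_l)$ with $m_1=\pi\delta$ and $m_2=\pi\delta^h$. Write the resulting class as $\beta=(\xi,f)$.

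Work at one node, and let $m$ be the corresponding $m_l$. Compose a rational $v_r$ with the valuation at $u=0$ or $u=\infty$. This gives a valuation of rank two with residue field $k$. The character $\xi$ is unramified there, since $\mu_q\not\subset k$. Comparing the ramification of $(\xi,f)$ and $(\chi,m)$ shows that, for irrational weights,
$$(i(r),j(r))\equiv e(r)\,\nu(m)\pmod q,\qquad e(r)\in(\mathbb Z/q)^*.$$

Let $e_+$ and $e_-$ be the values of $e$ on the two sides of a rational $r$. If $q\nmid v_r(m)$, both equal $v_r(f)/v_r(m)$.

If $q\mid v_r(m)$, then $m$ is $u^n$ times a $q$th power, with $q\nmid n$. In that case $\operatorname{sp}_r(f)$ is a slot of $(\chi,u)$ whose order and degree are congruent to $ne_+$ and $ne_-$, in some order. Hence $e_+/e_-\in\Gamma(\chi)$.

So $e$ is constant modulo $\Gamma(\chi)$. Comparing small and large weights gives
$$\frac{v_C(f)}{v_C(m)}\equiv\frac{v_{C'}(f)}{v_{C'}(m)}\pmod{\Gamma(\chi)}.$$
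The two nodes together give $h\in\Gamma(\chi)$. ∎

Theorem A now follows from 2.2 and 3.1–3.3.

*Remark.* The class in 3.3 has a chilly loop in the sense of [S], 2.9. Blowing up breaks such a loop, but it creates a curve carrying a class $(\chi,u)$. Condition (J) is what is needed to split that class compatibly with the ramification at its two ends.

Condition (J) cannot be verified by changing one entry of a presentation at a time. By 0.2 b), the character $\xi$ in a presentation $(\xi,f)$ of $(\chi,u)$ determines the order and degree of $f$ modulo $q$. Such changes therefore never alter their ratio.

## Section Four: The generic algebra

We use a theorem of Banecki [Ba]. Let $W$ be a smooth retract rational variety over an infinite field, and let $w$ be a rational point. Then there are rational maps $\iota:W\dashrightarrow\mathbb A^N$ and $\rho:\mathbb A^N\dashrightarrow W$, regular at $w$ and $\iota(w)$ respectively, with $\rho\iota=\mathrm{id}$.

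*Proof of Theorem B.* Let $UD$ be generated by two generic matrices. Choose a presentation $UD=(\eta,f)$. Thus $UD=\bigoplus_jLy^j$, where $L$ is the cyclic field defined by $\eta$ and $y^q=f$.

Evaluation at a generic pair $X\in D^2$ transports this decomposition to $D\otimes F(X)$. Let $p_j(X)$ be the projection onto the $j$th summand. For $0<j<q$ we obtain a rational map
$$\Psi_j:D^2\times D\times D\dashrightarrow V(D),\qquad(X,e,h)\longmapsto h\cdot p_j(X)(e)\cdot h^{-1}.$$
In particular $V(D)$ has a rational point. Geometrically it is a conjugacy class in $\mathrm{PGL}_q$, so it is smooth and geometrically integral. Hence $D$ remains a division algebra over $E=F(V(D))$.

Let $x\in D_E$ represent the generic point, and put $a=x^q$. Write $D_E=(\chi,a)$. Now evaluate $UD$ at a generic pair $X'$ in the algebra $D'=(\chi,au)$ over $E(u)$. Let $E'/E$ be the purely transcendental extension generated by the coordinates of $X'$. Over $E'(u)$ we get
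$$(\eta,f)=(\chi,au).$$

We may assume that $\eta$ is unramified at $u=0$. This is automatic if $\mu_q\not\subset F$. Otherwise $UD$ is a symbol algebra, and we arrange it at the outset by transforming its two entries by an element of $\mathrm{SL}_2(\mathbb Z)$. By 0.2 b), $\bar\eta=j\chi$ for some $0<j<q$. Put $\Psi=\Psi_j$.

Set $u=t^q$ and $\hat E=E'((t))$. Over $E(t)$ the algebras $D'$ and $D$ are isomorphic, and $X'$ becomes a generic pair $X$ in $D$. Over $\hat E$ we have $\eta=j\chi$, so
$$(\chi,f^j)=(\chi,a).$$
Thus $a=N(l)f^j$ for some $l\in L\hat E$. The element $e=ly^j$ satisfies $e^q=a$. By Skolem–Noether, $heh^{-1}=x$ for some $h\in D_{\hat E}^*$. Therefore the generic fiber of $\Psi$ has the $\hat E$-point $(X,e,h)$.

By resolution of singularities, embed the domain of $\Psi$ as a dense open subset of a smooth projective variety $W$ on which $\Psi$ extends to a morphism to $\mathbb P(D)$. The fiber over the generic point of $V(D)$ is now projective. Its point over $E'((t))$ specializes to a point over $E'$, and then to one over $E$. So $\Psi$ has a rational section $\sigma:V(D)\dashrightarrow W$.

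Since $W$ is rational, the rational points of $V(D)$ are dense. Choose one, say $x_0$, at which $\sigma$ is regular, and apply Banecki's theorem at $\sigma(x_0)$. On a neighborhood of $x_0$ the composite $(\Psi\rho)\circ(\iota\sigma)$ is defined and equals the identity. It factors through an open subset of $\mathbb A^N$, so $V(D)$ is retract rational.

For $q=5$ the hypothesis holds by [BV], Theorem A. ∎

For $q\ge7$ we know of no field violating (R) or (J). By Theorem A, a single cyclic extension $L/F$ with $\mu_q\not\subset F$ and $\Gamma(\chi)\neq(\mathbb Z/q)^*$ would answer Albert's question in the negative.
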